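\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\dif}{\mathrm{dif}}
\newcommand{\rig}{\mathrm{rig}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}

\title{Bloch--Kato Selmer groups at critical points of eigenvarieties}
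\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the dimension of the Bloch--Kato Selmer group as a function on the classical points of a definite unitary eigenvariety. The semicontinuity theorems of Bella\"iche and Pottharst require a non-critical refinement or a Panchishkin condition. For the conjugate self-dual twists of the standard Galois representation we prove a semicontinuity theorem which requires neither: an irreducible non-exceptional classical point $x$ lies on a component in which the classical points with Hodge--Tate weights of the same signs, and with Selmer rank at most that of $x$, are Zariski dense. We also prove that the local Bloch--Kato subspaces of a family form a vector bundle, critical points included, when the weights are bounded on one side, and on finite slope curves whose weights move in two opposite blocks. Finally, we show that this fails for high symmetric powers of a Coleman family through a critical CM point.
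\end{abstract}

\maketitle

\tableofcontents

\setlength{\parskip}{1ex}
\setlength{\parindent}{0ex}

\section{Introduction}

\subsection{Background}

This article concerns the variation of Selmer groups in $p$-adic families. Let $V$ be a family of representations of the Galois group of a number field $F$, parametrized by a rigid analytic space. At a point $z$ where $V_z$ is de Rham we have the Bloch--Kato Selmer group $H^1_f(F,V_z)$, whose dimension we denote by $h(z)$. One would like to know that $h$ can only jump upwards at special points. Lower bounds for Selmer groups could then be proved at convenient points and carried to the others by continuity, and vanishing at one point would propagate through the family.

The family of Tate twists already shows that one should only compare points with the same \emph{signature}, that is, with the same number of positive Hodge--Tate weights at each embedding of $F$. Even then there is a difficulty. The weights are unbounded in the families of interest, and the local conditions $H^1_f(F_w,V_z)$ at the places $w\mid p$ have no evident reason to vary continuously.

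In~\cite{Bel12}, Bella\"iche proves semicontinuity for trianguline families over a curve, at the non-exceptional points which are \emph{non-critical}. For a crystalline point, non-critical means that the flag given by the chosen ordering of the Frobenius eigenvalues is in general position with respect to the Hodge filtration. His method, like the more general theory of Pottharst~\cite{Pot13} and Pottharst--Xiao~\cite{PX}, describes $H^1_f(F_w,V_z)$ by means of a saturated $(\varphi,\Gamma)$-submodule which carries exactly the positive weights. The existence of such a submodule is called the Panchishkin condition. By~\cite{KPX14} and~\cite{Liu15}, the families on eigenvarieties are trianguline on a dense open set, where this method can be used.

Two cases are left out. At a critical point the triangulation degenerates, and the submodule need no longer be saturated; Benois and B\"uy\"ukboduk~\cite{BB} study the resulting degeneration of Selmer complexes on the eigencurve. And if two embeddings inducing the same place $w$ have different numbers of positive weights, the Panchishkin condition fails at every point of that signature. We call a signature \emph{balanced} if this second phenomenon does not occur, which is always so when $p$ splits completely in $F$.

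Our first theorem covers both cases. Let $\cE$ be the eigenvariety of a definite unitary group in $n$ variables which is split at $p$. For $z\in\cE$ let $V_z$ be the associated $n$-dimensional Galois representation, twisted by a fixed character so that $V_z^c\cong V_z^*(1)$. The precise setting is described in Section~\ref{global}.

\begin{thm}\label{intro-main}
Let $x\in\cE$ be a non-exceptional classical point such that $V_x$ is absolutely irreducible. Then $x$ has arbitrarily small affinoid neighborhoods with an irreducible component $Y\ni x$ such that
\begin{enumerate}
\item the classical points $z\in Y$ which have the signature of $x$ and satisfy $h(z)\leq h(x)$ are Zariski dense in $Y$, and
\item if the signature is balanced, $h(x)$ is at least the generic Selmer rank of $Y$ in that signature.
\end{enumerate}
\end{thm}

An irreducible classical point is automatically non-exceptional if it comes from an automorphic representation which is unramified at $p$. Nothing is assumed about its slopes, its refinement, the distinctness of its Frobenius eigenvalues, or its residual representation.

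\begin{remark}
One cannot always avoid a critical point by changing the refinement. Over a quadratic extension of $\Q_p$, take the sum of two crystalline characters with distinct Frobenius eigenvalues and with weights $(1,0)$ and $(0,1)$ at the two embeddings. Its signature is balanced, and both of its refinements are critical.
\end{remark}

We next have two local theorems. Let $K/\Q_p$ be finite, let $V$ be a family of representations of $\Gal_K$ over a reduced affinoid $X$, and let $Z\subset X$ be a Zariski dense set of non-exceptional de Rham points with a common signature. We say that the Bloch--Kato subspaces \emph{interpolate} on $Z$ if there is a sub-bundle of $H^1(K,V)$, defined on a Zariski neighborhood of $Z$, whose fiber at \emph{every} $z\in Z$ is $H^1_f(K,V_z)$.

\begin{thm}\label{intro-one}
If the Hodge--Tate weights of the $V_z$, $z\in Z$, are bounded below or bounded above, then the Bloch--Kato subspaces interpolate on $Z$.
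\end{thm}

No triangulation is needed here. On the other hand, the weights of a symplectic self-dual family are symmetric about $1/2$, so they cannot be unbounded on one side only. The next result is designed for such families.

\begin{thm}\label{intro-two}
Suppose that $X$ is a smooth connected curve and that $V$ has a Panchishkin quotient which may degenerate at finitely many points (Definition~\ref{quotient}). Suppose that at each embedding $\sigma$ the positive weights are of the form $\mathrm{const}+\kappa_\sigma$ and the others are of the form $\mathrm{const}-\kappa_\sigma$, for a function $\kappa_\sigma$ on $X$. Then the Bloch--Kato subspaces interpolate on $Z$, including the points of $Z$ where the quotient degenerates.
\end{thm}

\begin{remark}
The condition on the weights is automatic for self-dual families of rank two. For generic such families and $K=\Q_p$, the variation of $H^1_f$ at all de Rham points is described by the local sign decomposition of Burungale, Kobayashi, Nakamura and Ota~\cite{BKNO}. Theorem~\ref{intro-two} allows any $K$ and any rank. In a different direction, Min~\cite{Min} compares the Bloch--Kato groups of two congruent crystalline lattices.
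\end{remark}

Some condition on the weights is necessary.

\begin{thm}\label{intro-counter}
Let $W$ be the Coleman family through a critical CM point $x$ of the eigencurve. For all large $m$ there are a twist $V$ of $\Sym^mW$, an infinite set $Z\ni x$ of non-exceptional crystalline points with a common signature, and a class $c\in H^1(\Q_p,V)$ such that $c_z\in H^1_f(\Q_p,V_z)$ for every $z\in Z$ other than $x$, but $c_x\notin H^1_f(\Q_p,V_x)$.
\end{thm}

To prove Theorem~\ref{intro-one}, we test whether an extension is de Rham on a fixed truncation of Fontaine's module $\D_{\dif}^+$, and we apply cohomology and base change. Truncations of this kind were used by Berger--Colmez~\cite{BC08}, Bellovin~\cite{Blv15} and Shah~\cite{Sha18} to interpolate de Rham periods, and the use of a constant weight to control periods goes back to Kisin~\cite{Kis03}. Theorem~\ref{intro-two} comes from a quadratic relation satisfied by Fontaine's connection.

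To prove Theorem~\ref{intro-main}, we leave $x$ in several steps. Each step moves only positive weights or only non-positive weights, so that Theorem~\ref{intro-one} applies to it, and together the steps span weight space. The classical points needed for one step lie on a partial eigenvariety. Successive deformations of this sort were used for another purpose by Chenevier and Harris~\cite{CH13}.

We do not prove semicontinuity for arbitrary refined families. Theorem~\ref{intro-main} concerns the standard representation, and Theorem~\ref{intro-counter} shows that interpolation of the local conditions can fail for other functorial images. Moreover, if several components of $\cE$ pass through $x$, we obtain the conclusion for at least one of them. This is no restriction when $\cE$ is smooth at $x$; see~\cite{Ber20} for critical points where this is known.

\subsection{Structure of this paper}

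In Section~\ref{prelim} we collect the facts that we need about Bloch--Kato subspaces and about families, and we explain why interpolation of the local conditions gives semicontinuity of Selmer ranks. In Section~\ref{local} we prove Theorems~\ref{intro-one}, \ref{intro-two} and~\ref{intro-counter}. In Section~\ref{global} we prove Theorem~\ref{intro-main}. The appendix constructs the sequences of classical points used in that proof.

\subsection*{Notation and conventions}

We write $K$ for a finite extension of $\Q_p$ and put $K_m=K(\mu_{p^m})$ and $\Gamma=\Gal(K_\infty/K)$. Affinoid algebras are over a finite extension $L$ of $\Q_p$, which we enlarge when convenient, and $\sigma$ denotes an embedding into $L$. Dimensions of fibers are taken over their residue fields. The cyclotomic character $\chi$ has Hodge--Tate weight $+1$. When we count weights without specifying $\sigma$, we count them over all $\sigma$ and with multiplicity.

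\section{Preliminaries}\label{prelim}

We first recall the theory over a field, and then its behavior in families.

\subsection{Bloch--Kato subspaces}\label{bk}

A de Rham representation $W$ of $\Gal_K$ is \emph{non-exceptional} if
\[ \D_{\cris}(W)^{\varphi=1}=\D_{\cris}(W^*(1))^{\varphi=1}=0. \]
For such $W$ we have $H^0(K,W)=H^2(K,W)=0$, and by~\cite[\S3]{BK90} the subspaces $H^1_e\subset H^1_f\subset H^1_g$ of $H^1(K,W)$ coincide. Their dimension is the number of positive weights of $W$, and their codimension is the number of non-positive weights. Under Tate duality, $H^1_f(K,W)$ is the annihilator of $H^1_f(K,W^*(1))$. A class lies in $H^1_g$ if and only if the corresponding extension is de Rham.

We write $\D_{\rig}(W)$ for the $(\varphi,\Gamma)$-module of $W$ over the Robba ring and identify its cohomology with that of $W$. Since $\D_{\cris}(W)=\D_{\rig}(W)[1/t]^\Gamma$ by~\cite{Ber02}, the space $H^1_e(K,W)$ is the kernel of the map to $H^1(\D_{\rig}(W)[1/t])$. The Bloch--Kato subspaces are defined, functorially, for any de Rham $(\varphi,\Gamma)$-module $D$, and
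\begin{equation}\label{dimf}
\dim H^1_f(D)=\dim H^0(D)+\#\{\text{positive weights of }D\}.
\end{equation}
If all the weights of $D$ are positive, then $H^1_g(D)=H^1(D)$. For these facts see~\cite[\S2]{Nak09} and~\cite[\S3]{Pot13}.

\subsection{Families}\label{families}

Let $X=\Sp(A)$ be an affinoid. A family of representations over $X$ is a finite projective $A$-module with a continuous $A$-linear action. For $\Gal_K$, and for the Galois group $\Gal_{F,S}$ of a number field with ramification restricted to a finite set $S$, the cohomology of a family is computed by a perfect complex of $A$-modules whose formation commutes with derived base change~\cite[\S1]{Pot13}. The same holds for $(\varphi,\Gamma)$-modules over the relative Robba ring~\cite[\S4.4]{KPX14}.

In particular, if $V$ is a family of representations of $\Gal_K$, the points $y$ with $H^0(K,V_y)=H^2(K,V_y)=0$ form a Zariski open set $X^\circ$. Over it, $H^1(K,V)$ is a vector bundle with fibers $H^1(K,V_y)$.

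\begin{definition}
Let $Z\subset X$ be a set of points at which $V$ is de Rham and non-exceptional. The Bloch--Kato subspaces \emph{interpolate on $Z$} if there are a Zariski open set $U$ of $X$ with $Z\subset U\subset X^\circ$ and a sub-bundle $\Lambda\subset H^1(K,V)|_U$ such that $\Lambda_z=H^1_f(K,V_z)$ for all $z\in Z$.
\end{definition}

\begin{prop}\label{semicontinuity}
Let $V$ be a family of representations of $\Gal_{F,S}$ over $X$, and let $Z\subset X$. Suppose that the Bloch--Kato subspaces interpolate on $Z$ at every place $w\mid p$, and that $H^1(F_w,V_z)=0$ for $z\in Z$ and for all other $w\in S$. Then every $x\in Z$ has a Zariski neighborhood $U$ such that $h(z)\leq h(x)$ for all $z\in Z\cap U$.
\end{prop}
\begin{proof}
Choose an affine neighborhood of $x$ in $\Spec(A)$ on which all the sub-bundles $\Lambda_w$ are defined. There $R\Gamma(F_w,V)=H^1(F_w,V)[-1]$ for $w\mid p$, so we may form the mapping fiber of
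\[ R\Gamma(\Gal_{F,S},V)\longrightarrow\bigoplus_{w\mid p}\bigl(H^1(F_w,V)/\Lambda_w\bigr)[-1]. \]
It is a perfect complex, and $H^1$ of its fiber at $z\in Z$ is $H^1_f(F,V_z)$. The dimension of the cohomology of the fibers of a perfect complex is upper semicontinuous.
\end{proof}

Let $D$ be a $(\varphi,\Gamma)$-module over $X$, for instance the module $\D_{\rig}(V)$ of Berger and Colmez. For $m\gg0$, localization gives a finite projective $(A\otimes K_m)[\![t]\!]$-module $\D_{\dif,m}^+(D)$ with a semilinear action of $\Gamma$. Its formation commutes with base change, and it preserves any given exact sequence once $m$ is large~\cite{BC08,Blv15}. The Lie algebra of $\Gamma$ acts through an $A\otimes K_m$-linear operator $\nabla$ with $\nabla(t)=t$. The eigenvalues of $\nabla$ modulo $t$ are the weights of $D$. For integers $a\leq b$ we put
\[ D^{[a,b)}:=t^a\D_{\dif,m}^+(D)/t^b\D_{\dif,m}^+(D), \]
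and we write $V^{[a,b)}$ when $D=\D_{\rig}(V)$. This is a finite projective $A$-module.

For a representation $W$ over a field, $K_\infty[\![t]\!]\otimes\D_{\dif,m}^+(W)$ is Fontaine's module $\D_{\dif}^+(W)$. Its $\Gamma$-invariants are $\Fil^0\D_{\dR}(W)$. The representation $W$ is de Rham if and only if $\D_{\dif}^+(W)[1/t]$ has a basis killed by $\nabla$, and in that case
\begin{equation}\label{fontaine}
\D_{\dif}^+(W)=\Fil^0\bigl(K_\infty(\!(t)\!)\otimes_K\D_{\dR}(W)\bigr).
\end{equation}
See~\cite{Fon04} and~\cite[\S5]{Ber02}.

Finally, let $\Delta$ be the torsion subgroup of $\Gamma$ and let $\gamma$ lift a topological generator of $\Gamma/\Delta$. The $\Gamma$-cohomology of a finite $A$-module $M$ is computed by $\gamma-1:M^\Delta\to M^\Delta$. Hence $H^1(\Gamma,M)$ commutes with arbitrary base change, and over a field it has the same dimension as $H^0(\Gamma,M)$ (compare~\cite[\S3]{Blv15}).

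\section{Bloch--Kato subspaces in families}\label{local}

\subsection{Overview}

In this section $V$ is a family of representations of $\Gal_K$ of rank $n$ over a reduced affinoid $X=\Sp(A)$, and $D=\D_{\rig}(V)$. We fix a Zariski dense set $Z\subset X$ of points at which $V$ is de Rham and non-exceptional, and we assume that the number of positive weights of $V_z$ does not depend on $z\in Z$.

\begin{thm}\label{one-sided}
If the weights of the $V_z$, $z\in Z$, are bounded below or bounded above, then the Bloch--Kato subspaces interpolate on $Z$.
\end{thm}

For the second theorem, suppose that $X$ is a smooth connected curve. Suppose also that the $\sigma$-weights of $V$ are functions $k_{\sigma,1},\dots,k_{\sigma,n}\in A$, and that there is an integer $r$ such that, for $z\in Z$, we have $k_{\sigma,i}(z)>0$ exactly when $i\leq r$.

\begin{definition}\label{quotient}
A \emph{Panchishkin quotient} of $V$ is a morphism $q:D\to D^-$ to a $(\varphi,\Gamma)$-module of rank $n-r$ such that
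\begin{enumerate}
\item the $\sigma$-weights of $D^-$ are $k_{\sigma,r+1},\dots,k_{\sigma,n}$,
\item the cokernel of $q$ is killed by a power of $t$ and by a non-zero element of $A$, and
\item $H^0(D^-_z)=0$ for all $z\in Z$.
\end{enumerate}
It \emph{degenerates} at the finitely many points where its fiber is not surjective.
\end{definition}

Maps satisfying (1) and (2) are what the global triangulation theorem provides over a curve; see~\cite[\S\S6.3--6.4]{KPX14}.

\begin{thm}\label{two-blocks}
Suppose that $V$ has a Panchishkin quotient. Suppose that for each $\sigma$ there is some $\kappa_\sigma\in A$ such that $k_{\sigma,i}-\kappa_\sigma$ is constant for $i\leq r$ and $k_{\sigma,i}+\kappa_\sigma$ is constant for $i>r$. Then the Bloch--Kato subspaces interpolate on $Z$.
\end{thm}

Before giving the proofs we record the global consequence, which is immediate from Proposition~\ref{semicontinuity}.

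\begin{cor}\label{global-cor}
Consider a family of representations of $\Gal_{F,S}$ over $X$ which satisfies the hypotheses of Theorem~\ref{one-sided} or those of Theorem~\ref{two-blocks} at each $w\mid p$. Suppose that $H^1(F_w,V_z)=0$ for $z\in Z$ and all other $w\in S$. Then $h$ is upper semicontinuous on $Z$ for the Zariski topology.\qed
\end{cor}

\subsection{Weights bounded on one side}

\begin{lemma}\label{truncate}
Let $W$ be a de Rham representation whose weights are all greater than $-N$, where $N\geq1$. Let $E$ be an extension of the trivial representation by $W$. Then
\begin{enumerate}
\item $\dim H^1(\Gamma,W^{[0,N)})$ is at most the number of non-positive weights of $W$, and
\item $E$ is de Rham if and only if $1$ lifts to a $\Gamma$-invariant element of $E^{[0,N)}$.
\end{enumerate}
This holds for every $m$ for which the modules are defined and form an exact sequence.
\end{lemma}
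\begin{proof}
For $j\geq N$ the operator $\nabla$ is invertible on $W^{[j,j+1)}$, so this module has no $\Gamma$-cohomology. By $t$-adic completeness, $\gamma-1$ is bijective on the $\Delta$-invariants of $t^N\D_{\dif,m}^+(W)$. Therefore
\[ H^0(\Gamma,W^{[0,N)})=\D_{\dif,m}^+(W)^\Gamma\subset\Fil^0\D_{\dR}(W), \]
which proves (1).

The same argument applies to $E$. So an invariant lift of $1$ in $E^{[0,N)}$ comes from an element of $\D_{\dR}(E)$ lifting $1$, and then $E$ is de Rham. Conversely, if $E$ is de Rham, then $1$ lifts to $\Fil^0\D_{\dR}(E)$, because $\Fil^0\D_{\dR}$ is exact on de Rham representations. This gives an invariant lift in $K_{m'}\otimes_{K_m}E^{[0,N)}$ for some $m'\geq m$. Its normalized trace is an invariant lift in $E^{[0,N)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one-sided}]
Suppose first that the weights at all points of $Z$ are greater than $-N$, with $N\geq 1$, and let $s$ be the common number of non-positive weights. Put
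\[ Q:=H^1(\Gamma,V^{[0,N)}). \]
This is a finite $A$-module with fibers $H^1(\Gamma,V_y^{[0,N)})$.

Choose generators $c_1,\dots,c_a$ of $H^1(K,V)$. They define an extension $E$ of $A^a$ by $V$, and we take $m$ large enough for $E$. The connecting map for $E^{[0,N)}$ gives a map $A^a\to Q$. A relation among the $c_i$ lifts to a Galois-invariant vector of $E$, and the module of relations is finitely generated. So for large $m$ the connecting map factors through
\[ \partial:H^1(K,V)\longrightarrow Q. \]

Let $z\in Z$. By Lemma~\ref{truncate}(2), the kernel of $\partial_z$ is $H^1_g(K,V_z)=H^1_f(K,V_z)$, which has codimension $s$. By Lemma~\ref{truncate}(1), $\dim Q_z\leq s$. Hence $\partial_z$ is surjective and $\dim Q_z=s$.

Since $Z$ is Zariski dense, $\dim Q_y\geq s$ for all $y\in X$. The set $U$ of $y\in X^\circ$ such that $\dim Q_y\leq s$ and $\partial_y$ is surjective is Zariski open and contains $Z$. As $X$ is reduced, $Q|_U$ is a vector bundle of rank $s$. The kernel of $\partial|_U$ is then a sub-bundle with the required fibers.

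If the weights are bounded above, we apply the first case to $V^*(1)$ and obtain a sub-bundle $\Lambda'$. The cup product pairing between $H^1(K,V)$ and $H^1(K,V^*(1))$ is perfect over $X^\circ$, because it is perfect on the fibers. We take for $\Lambda$ the annihilator of $\Lambda'$.
\end{proof}

\subsection{Weights moving in two blocks}

We now assume the hypotheses of Theorem~\ref{two-blocks}. Fix $x\in Z$, which we may take to be $L$-rational. Let $R$ be the completed local ring of $X$ at $x$; it is a discrete valuation ring, with maximal ideal $\fm$. Fix also an embedding $\tau:K_m\to L$, let $\sigma=\tau|_K$, and put $\kappa=\kappa_\sigma-\kappa_\sigma(x)\in\fm$.

Let $D'$ be a $(\varphi,\Gamma)$-module over $X$ whose $\sigma$-weights are functions $k_i$ with $k_i(x)\in\Z$, and let $N>\max|k_i(x)|$. The $\tau$-component of $D'^{[-N,N)}\otimes_AR$ is a finite free $R$-module. By Hensel's lemma it is the direct sum of a part on which $\nabla$ is invertible and a part $M(D')$ on which $\nabla$ is nilpotent modulo $\fm$. We write $\nu$ for the restriction of $\nabla$ to $M(D')$. In the same way, $D'^{[0,N)}$ gives a $\nu$-stable direct summand $M^0(D')\subset M(D')$. The functors $M$ and $M^0$ are exact.

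The eigenvalues of $\nabla$ on $D'^{[j,j+1)}$ are the $k_i+j$. Therefore the eigenvalues of $\nu$ on $M(D')$ are the $k_i-k_i(x)$, and its eigenvalues on $M^0(D')$ are those for which $k_i(x)\leq0$. Moreover, $M(D')/\fm$ is the $\tau$-component of the generalized kernel of $\nabla$ on $\D_{\dif,m}^+(D'_x)[1/t]$, because $\nabla$ is invertible on the graded pieces outside $[-N,N)$. So for a family $E$ of representations,
\begin{equation}\label{criterion}
E_x\text{ is de Rham}\iff\nu\equiv0\bmod\fm\text{ on }M(E)\text{ for every }\tau.
\end{equation}

\begin{lemma}\label{quadratic}
On $M(D)$ we have $\nu^2=\kappa^2$. If $\kappa=0$, then $\nu=0$.
\end{lemma}
\begin{proof}
Let $z\in Z$. By~\eqref{fontaine}, $\nabla$ is semisimple on the $\tau$-component of $V_z^{[-N,N)}$, and its eigenvalues there are of the form $\pm\kappa(z)+j$ with $j\in\Z$ and $|j|\leq2N$. Hence the endomorphism
\[ \prod_{|j|\leq2N}(\nabla-\kappa-j)(\nabla+\kappa-j) \]
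of the $\tau$-component of $V^{[-N,N)}$ vanishes at every point of $Z$, and so it is zero. The factors with $j\neq0$ are invertible on $M(D)$, which gives the first claim. If $\kappa=0$, we argue in the same way with $\prod_j(\nabla-j)$.
\end{proof}

\begin{prop}\label{limit}
If $c\in H^1(K,V)$ has image $0$ in $H^1(D^-)$, then $c_x\in H^1_f(K,V_x)$.
\end{prop}
\begin{proof}
Let $E$ be the extension of $A$ by $V$ with class $c$. By hypothesis, $q$ extends to a morphism $\widetilde q:\D_{\rig}(E)\to D^-$. We take $m$ large enough for these objects and verify~\eqref{criterion} for each $\tau$.

Let $t^b$ kill the cokernel of $q$, and take $N>b+\max|k_{\sigma,i}(x)|$. The image of $D^{[-N,N)}$ in $(D^-)^{[-N,N)}$ contains $(D^-)^{[b-N,N)}$, so $M(D)\to M(D^-)$ is surjective. Let $M^+$ be its kernel. The only eigenvalue of $\nu$ on $M^+$ is $\kappa$, and its only eigenvalue on $M^0(D)$ is $-\kappa$.

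The modules $M(E)$ and $M^0(E)$ are extensions of $R$, on which $\nu=0$, by $M(D)$ and $M^0(D)$. Choose $e\in M^0(E)$ lifting $1$, and put $v=\nu e\in M^0(D)$. Since $V_x$ is de Rham, $\nu\equiv0\bmod\fm$ on $M(D)$. It therefore suffices to show that $v\in\fm M(D)$.

Choose $u\in M(D)$ with $\widetilde q(e+u)=0$. Then
\[ \nu(e+u)=v+\nu u\in M^+. \]

Suppose that $\kappa\neq0$. By Lemma~\ref{quadratic}, $\nu$ is diagonalizable on $M(D)$ over the fraction field of $R$. Hence $\nu=\kappa$ on $M^+$ and $\nu=-\kappa$ on $M^0(D)$. Applying $\nu-\kappa$ to $v+\nu u$, we find
\[ 0=-2\kappa v+(\kappa^2-\kappa\nu)u. \]
We may cancel $\kappa$, and we obtain $v=\tfrac12(\kappa-\nu)u\in\fm M(D)$.

Suppose that $\kappa=0$. Then $\nu u=0$ by Lemma~\ref{quadratic}, so $v\in M^+\cap M^0(D)$. But $M^0(D)\to M^0(D^-)$ is a map between free modules of rank $n-r$ whose cokernel is killed by a non-zero element of $A$. It is therefore injective, and $v=0$.
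\end{proof}

\begin{proof}[Proof of Theorem~\ref{two-blocks}]
Let $\Lambda\subset H^1(K,V)$ consist of the classes whose image in $H^1(D^-)$ is $A$-torsion. It is saturated, so it is a sub-bundle over $X^\circ$.

For all but finitely many $z\in Z$, base change identifies $\Lambda_z$ with the kernel of $H^1(K,V_z)\to H^1(D^-_z)$. This kernel contains $H^1_f(K,V_z)$, because $H^1_f(D^-_z)=0$ by~\eqref{dimf}. Hence $\Lambda$ has rank at least $r[K:\Q_p]$.

Now let $x\in Z$ be arbitrary. As $H^0(D^-_x)=0$, the module $H^1(D^-)$ has no torsion at $x$. So any $c\in\Lambda$ has image $0$ in $H^1(D^-)$ after multiplication by a function which does not vanish at $x$. Proposition~\ref{limit} gives $\Lambda_x\subset H^1_f(K,V_x)$. The right side has dimension $r[K:\Q_p]$, so the two are equal.
\end{proof}

\subsection{Symmetric powers at a critical point}

Let $p$ be odd. Let $f$ be a newform of weight $k_0\geq2$ and level prime to $p$, with complex multiplication by a field in which $p$ splits. Let $x$ be the point of the eigencurve given by its $p$-stabilization of slope $k_0-1$.

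Let $X=\Sp(A)$ be a small connected neighborhood of a point above $x$ in the normalization; we again call this point $x$. Let $k\in A$ be the weight, and let $W$ be the Galois representation on $X$, normalized to have weights $0$ and $1-k$. By~\cite[\S6.4]{KPX14} (see also the introduction of~\cite{BB}), there is a morphism $D_1\to\D_{\rig}(W)$ from a $(\varphi,\Gamma)$-module of rank one and weight $0$, whose fiber at $x$ is injective with image in $t\D_{\rig}(W_x)$.

Put $\kappa=(k-k_0)/2$. We shrink $X$ so that the ideal of $x$ has a generator $\varepsilon$, so that $\kappa$ is a unit times $\varepsilon^e$, and so that the character $\langle\chi\rangle^\kappa$ is defined. Here $\langle\chi\rangle$ is the projection of $\chi$ to $1+p\Z_p$. Let $Z$ consist of $x$ and the points $z$ of sufficiently large integer weight $k(z)\equiv k_0\bmod 2(p-1)$. These points come from cusp forms of level prime to $p$, and there are infinitely many of them. The following is a precise form of Theorem~\ref{intro-counter}.

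\begin{thm}
Let $m\geq\max(e,3)$ and let $V=\Sym^mW\otimes\chi\langle\chi\rangle^\kappa$. For $z\in Z$, the representation $V_z$ is crystalline and non-exceptional at $p$, with exactly one positive weight. There is a class $c\in H^1(\Q_p,V)$ such that, for $z\in Z$, we have $c_z\in H^1_f(\Q_p,V_z)$ if and only if $z\neq x$. In particular, the Bloch--Kato subspaces do not interpolate on $Z$.
\end{thm}
\begin{proof}
The weights of $V$ are $1+\kappa+i(1-k)$ for $0\leq i\leq m$, and on $Z$ only the first is positive. The Frobenius eigenvalues at a point of $Z$ have complex absolute value $p^{m(k-1)/2-1-\kappa}>1$. This proves the first assertion.

Let $D=\D_{\rig}(V)$, and let $D^+$ be the twist of $D_1^{\otimes m}$ by $\chi\langle\chi\rangle^\kappa$. It has weight $1+\kappa$. The image of $D_1$ lies in $(t,\varepsilon)\D_{\rig}(W)$, so the natural map $\iota:D^+\to D$ has image in $(t,\varepsilon^m)D$. Since $D/tD$ is $A$-flat, the induced map
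\[ \overline\iota:t^{-1}D^+/D^+\longrightarrow t^{-1}D/D \]
is $\varepsilon^m$ times a $(\varphi,\Gamma)$-equivariant map.

On $t^{-1}D^+/D^+$ the operator $\nabla$ is multiplication by $\kappa$. It induces zero on cohomology, being a multiple of $\gamma-1$ in the distribution algebra of $\Gamma$. So $\kappa$ kills $H^1(t^{-1}D^+/D^+)$. As $\kappa$ divides $\varepsilon^m$, the map $\overline\iota$ is zero on $H^1$.

The module $t^{-1}D^+_x$ has weight $0$, so its $H^2$ vanishes by duality, and its $H^1$ is non-zero by the Euler characteristic formula. Hence there is a class $c_1\in H^1(t^{-1}D^+)$ with non-zero fiber at $x$. By the previous paragraph, $\iota(c_1)\in H^1(t^{-1}D)$ is the image of a class $c\in H^1(D)$.

The image of $c_x$ in $H^1(D_x[1/t])$ is the image of $c_{1,x}$ under
\[ H^1(t^{-1}D^+_x)\longrightarrow H^1(D^+_x[1/t])\longrightarrow H^1(D_x[1/t]). \]
The first map is injective because $\nabla=-j$ on $t^{-j-1}D_x^+/t^{-j}D_x^+$ for $j\geq1$. The second is injective because $H^0(D_x[1/t]/D_x^+[1/t])$ is the space of $\varphi$-invariants in a quotient of $\D_{\cris}(V_x)$, which is zero. Therefore $c_x\notin H^1_e(\Q_p,V_x)=H^1_f(\Q_p,V_x)$.

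On the other hand, $\kappa c_1$ comes from a class $c_0\in H^1(D^+)$, and $\kappa c-\iota(c_0)$ dies in $H^1(t^{-1}D)$. For $z\in Z$ the fiber of this difference lies in $H^1_e$. The fiber of $\iota(c_0)$ lies in $H^1_g$, since the weight of $D^+_z$ is positive. If $z\neq x$, then $\kappa(z)\neq0$, and we conclude that $c_z\in H^1_f(\Q_p,V_z)$.

Finally, a sub-bundle containing $c_z$ for infinitely many $z$ would contain $c_x$.
\end{proof}

\section{Selmer ranks on eigenvarieties}\label{global}

\subsection{Overview}

Let $F$ be a CM field with maximal totally real subfield $F^+$ and complex conjugation $c$, and suppose that every place of $F^+$ above $p$ splits in $F$. Let $\Sigma_p$ be a set containing one place of $F$ above each of them. Let $G$ be a unitary group in $n$ variables for $F/F^+$ which is compact at infinity, so that $G(F^+\otimes\Q_p)=\prod_{w\in\Sigma_p}\GL_n(F_w)$. In order to quote the facts below, we make the customary assumptions that $F^+\neq\Q$ and that $G$ is quasi-split at all finite places. In this section $\sigma$ runs over the embeddings of $F$ which induce a place of $\Sigma_p$, and $d=n[F^+:\Q]$.

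Fix a tame level, and let $\cE$ be the reduced eigenvariety, with weight map $\wt$. A point is \emph{classical} if its weight is a dominant algebraic weight $\lambda=(\lambda_{\sigma,i})$ and its system of eigenvalues occurs in the algebraic automorphic forms of weight $\lambda$ and Iwahori level at $p$.

The eigenvariety carries a pseudocharacter whose fibers are the traces of semisimple representations $\rho_z$ with $\rho_z^c\cong\rho_z^*(1-n)$. Fix a character $\psi$ of $\Gal_F$ which is crystalline above $p$ and satisfies $\psi\psi^c=\chi^n$, and put $V_z=\rho_z\otimes\psi$. Then $V_z^c\cong V_z^*(1)$. Let $S$ be a finite $c$-stable set of finite places, containing those above $p$, outside which everything is unramified. We use the following standard facts; see~\cite{Che04}, \cite[Chapter 7]{BC09} and~\cite{BHS17} for the eigenvariety, and~\cite{CH13,Car14} for the Galois representations.

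\begin{enumerate}
\item[(E1)] $\cE$ is equidimensional of dimension $d$, and $\wt$ is finite locally on source and target.
\item[(E2)] If $z$ is classical of weight $\lambda$, then $V_z$ is semi-stable above $p$. Its $\sigma$-weights are $k_{\sigma,i}(z)=\lambda_{\sigma,i}-i+a_\sigma$, where $a_\sigma$ depends only on $\psi$. (This normalization is reached by replacing $\rho_z$ with $\rho_z^c$ if necessary.)
\item[(E3)] For $w\in\Sigma_p$, with uniformizer $\varpi_w$, there are units $\alpha_{w,i}\in\cO(\cE)^\times$ such that at every classical point the eigenvalues of the linearized Frobenius on $\D_{\st}(V_z|_{\Gal_{F_w}})$ are
\[ \phi_{w,i}(z)=\alpha_{w,i}(z)\prod_{\sigma\mid w}\sigma(\varpi_w)^{-k_{\sigma,i}(z)},\qquad 1\leq i\leq n. \]
\end{enumerate}

\begin{definition}
The \emph{signature} of a classical point $z$ is the collection of integers $r_\sigma=\#\{i:k_{\sigma,i}(z)>0\}$. It is \emph{balanced} if $r_\sigma$ depends only on the place induced by $\sigma$. The point $z$ is \emph{non-exceptional} if $H^0(F_w,V_z)=0$ for all $w\in S$ prime to $p$, and $\phi_{w,i}(z)\notin\{1,q_w^{-1}\}$ for all $w\in\Sigma_p$ and all $i$. Here $q_w$ is the size of the residue field.
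\end{definition}

By conjugate self-duality, at a non-exceptional point $V_z$ is non-exceptional in the sense of Section~\ref{bk} at every $w\mid p$, and $H^1(F_w,V_z)=0$ for the other $w\in S$. If $V_z$ is irreducible, it is pure of weight $-1$ at every place by~\cite{Car12,Car14}. So $z$ is then non-exceptional as soon as $V_z$ is crystalline above $p$.

Let $x$ be a non-exceptional classical point such that $V_x$ is absolutely irreducible. By (E1), and because an absolutely irreducible pseudocharacter locally comes from a representation~\cite[\S4.3]{BC09}, the point $x$ has arbitrarily small affinoid neighborhoods $U$ with the following properties:
\begin{itemize}
\item $U$ is finite over a polydisc $P$ in weight space on which the $k_{\sigma,i}$ are coordinates, and $x$ is the only point of $U$ above $\wt(x)$;
\item there is a family $V$ over $U$ with fibers $V_y$;
\item $H^0(F_w,V_y)=0$ for all $y\in U$ and all $w\in S$ prime to $p$.
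\end{itemize}
Every irreducible component of such a $U$ surjects onto $P$, and so contains $x$. We can now state Theorem~\ref{intro-main} precisely.

\begin{thm}\label{main}
Let $T$ be the set of non-exceptional classical points $z\in U$ which have the signature of $x$ and satisfy $h(z)\leq h(x)$.
\begin{enumerate}
\item There is an irreducible component $Y$ of $U$ in which $T\cap Y$ is Zariski dense.
\item Suppose that the signature is balanced. Then there are a dense Zariski open set $Y'\subset Y$ and an integer $g$ such that $h(z)\geq g$ for all classical $z\in Y'$ of this signature, with equality outside a nowhere dense analytic subset of $Y'$. This generic rank satisfies $g\leq h(x)$.
\end{enumerate}
\end{thm}

We first give two consequences. The first is the case $h(x)=0$ of the theorem.

\begin{cor}
If $H^1_f(F,V_x)=0$, then $H^1_f(F,V_z)=0$ for a set of classical points of the same signature which is Zariski dense in a component through $x$.\qed
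\end{cor}

The second says that lower bounds need only be proved in very regular weight.

\begin{cor}
Suppose that, for some $N$, we have $h(z)\geq b$ for all classical points $z$ near $x$ which have the signature of $x$ and satisfy $k_{\sigma,i}(z)-k_{\sigma,i+1}(z)\geq N$ for all $\sigma$ and $i$. Then $h(x)\geq b$.
\end{cor}
\begin{proof}
The classical points which violate one of the inequalities lie above finitely many hyperplanes in $P$. They are therefore not dense in $Y$, and some point of $T$ satisfies all the inequalities.
\end{proof}

\subsection{Moving one side at a time}

Let $(e_{\sigma,i})$ be the standard basis of the lattice of algebraic weights, and let $(r_\sigma)$ be the signature of $x$. Put
\[
\omega_{\sigma,i}=\begin{cases} e_{\sigma,1}+\dots+e_{\sigma,i} & \text{if }i\leq r_\sigma,\\ -(e_{\sigma,i}+\dots+e_{\sigma,n}) & \text{if }i>r_\sigma.\end{cases}
\]
These $d$ weights are dominant, and they form a basis of the lattice.

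\begin{lemma}\label{step}
Let $z\in T$ and let $\omega=\omega_{\sigma,i}$. There are points $z_j\in T$ of weight $\wt(z)+m_j\omega$, where the $m_j$ are positive integers which tend to $0$ in $\Z_p$.
\end{lemma}
\begin{proof}
Proposition~\ref{line} gives classical points $z_j\to z$ with weights of this form, and we may assume that they lie in $U$. Adding $m_j\omega$ either raises some positive weights or lowers some non-positive ones, so $z_j$ has the signature of $z$.

Consider an eigenvalue $\phi_{w,l}(z_j)$. If the weights which enter (E3) do not depend on $j$, it converges to $\phi_{w,l}(z)$. Otherwise exactly one of them moves, and the valuation of $\phi_{w,l}(z_j)$ tends to $\pm\infty$. In either case it differs from $1$ and $q_w^{-1}$ for large $j$. So we may assume that every $z_j$ is non-exceptional.

Let $Z=\{z\}\cup\{z_j\}_j$, and let $X$ be its reduced Zariski closure in $U$. Let $w$ be the place induced by $\sigma$. If $i\leq r_\sigma$, the weights at $w$ are bounded below on $Z$. The weights at $w^c$ are obtained from them by $k\mapsto1-k$, so they are bounded above. If $i>r_\sigma$, the roles of $w$ and $w^c$ are exchanged. At the remaining places above $p$ the weights are constant.

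Thus Theorem~\ref{one-sided} applies at every place above $p$. By Corollary~\ref{global-cor}, there is a Zariski neighborhood of $z$ in $X$ on which $h\leq h(z)$ at all points of $Z$. It contains $z_j$ for large $j$, and then $h(z_j)\leq h(z)\leq h(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $J\subset\cO(P)$ be the ideal of functions which vanish on $\wt(T)$. Let $f\in J$, $z\in T$ and $\omega=\omega_{\sigma,i}$. By Lemma~\ref{step}, the analytic function $s\mapsto f(\wt(z)+s\omega)$ has non-zero roots tending to $0$, so its derivative at $0$ vanishes. Hence $J$ is stable under differentiation in the direction $\omega$.

These directions form a basis, so $J$ is stable under all partial derivatives. Since $x\in T$, every element of $J$ has vanishing Taylor series at $\wt(x)$. Therefore $J=0$.

As $U\to P$ is finite, the Zariski closure of $T$ has closed image in $P$, and we have just seen that this image is $P$. So the closure has dimension $d$, and it contains an irreducible component $Y$ of $U$. The other components meet $Y$ in a nowhere dense subset, so $T\cap Y$ is dense in $Y$.
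\end{proof}

\subsection{Balanced signatures}

The existence of $g$ follows from the non-critical theory of~\cite{Bel12,Pot13,KPX14}. We recall the argument in order to compare $g$ with $h(x)$.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
For $w\in\Sigma_p$, let $D_w$ be the $(\varphi,\Gamma)$-module of $V$ at $w$, and let $r_w$ be the common value of the $r_\sigma$ with $\sigma\mid w$. By~\cite[Corollary 6.3.10]{KPX14}, applied as in~\cite{BHS17}, there is a dense Zariski open set $Y'\subset Y$ over which each $D_w$ has a triangulation. Its parameters are characters $\delta_{w,i}:F_w^\times\to\cO(Y)^\times$ with $\sigma$-weights $k_{\sigma,i}$.

The locus in $Y$ where the rank one module attached to some $\delta_{w,i}$ has non-zero $H^0$ or $H^2$ is Zariski closed. It contains no point of $T\cap Y'$, since such a class would give a Frobenius eigenvalue $1$ or $q_w^{-1}$. We remove this locus from $Y'$.

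Let $D_w^+$ be the step of rank $r_w$ of the triangulation, and let $D_w^-=D_w/D_w^+$. At $w^c$ we use the dual filtration. For every $w\mid p$ and $y\in Y'$ we then have $H^0(D^-_{w,y})=H^2(D^+_{w,y})=0$.

Let $z\in Y'$ be classical with the signature of $x$. The weights of $D^+_{w,z}$ are positive and those of $D^-_{w,z}$ are not. So~\eqref{dimf} and the Euler characteristic formula give $H^1_f(D^+_{w,z})=H^1(D^+_{w,z})$ and $H^1_f(D^-_{w,z})=0$. It follows that $H^1_f(F_w,V_z)$ is the kernel of the map to $H^1(D^-_{w,z})$. Hence $H^1_f(F,V_z)$ is $H^1$ of the fiber at $z$ of the perfect complex on $Y'$ defined as the mapping fiber of
\[ R\Gamma(\Gal_{F,S},V)\longrightarrow\bigoplus_{w\mid p}R\Gamma(D_w^-). \]

Let $g$ be the least dimension of $H^1$ of a fiber of this complex. The locus where the dimension exceeds $g$ is a proper analytic subset of the irreducible space $Y'$, so it is nowhere dense. By part (1) there is a point $z\in T\cap Y'$, and $g\leq h(z)\leq h(x)$.
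\end{proof}

\appendix

\section{Classical points above a line of weights}

The directions $\omega_{\sigma,i}$ usually lie on walls of the dominant chamber, so the small slope criterion does not supply the classical points needed in Lemma~\ref{step}. They come instead from the parabolic or partial eigenvarieties of Loeffler~\cite{Loe11} and Ding~\cite{Din19}; see also~\cite[\S5]{Wu}. We give a short construction which keeps track of all the Hecke operators at $p$.

\subsection{Coefficient modules}

We use the model of~\cite{Che04}. Let $N$ be the upper unipotent subgroup and $\overline B$ the lower Borel subgroup of $\prod_\sigma\GL_n$ over $L$. Let $\cA$ be the Tate algebra over $L$ in the matrix entries of $N$.

For a dominant weight $\mu$, realize the algebraic representation $W_\mu$ as the space of regular functions satisfying $f(bg)=\mu(b)f(g)$ for $b\in\overline B$. Restriction to $N$ embeds $W_\mu$ in $\cA$. Inside $\cA$ we have
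\[ 1\in W_\mu,\qquad W_\mu\cdot W_{\mu'}\subset W_{\mu+\mu'}. \]

Let $I$ be the upper Iwahori subgroup of $G(F^+\otimes\Q_p)$. For $g\in I$ and $u$ in the unit polydisc of $N$, write $ug=b(u,g)u^g$ with $b(u,g)\in\overline B$ and $u^g\in N$. In weight $\mu$, the group $I$ acts isometrically on $\cA$ by
\[ (g\cdot_\mu f)(u)=\mu(b(u,g))f(u^g). \]
A diagonal matrix $a$ such that $u\mapsto a^{-1}ua$ preserves the polydisc acts, in every weight, by $(af)(u)=f(a^{-1}ua)$. These operators preserve $W_\mu$.

For a module $M$ with such actions, let $\mathcal S(M)$ be the space of $M$-valued automorphic forms on $G$ of our tame level and level $I$ at $p$. It is a finite direct sum of spaces of invariants of $M$ under finite groups, so $\mathcal S$ is exact. We fix a strictly contracting diagonal matrix $a_0$, and write $U_p$ for its Hecke operator. Finite slope systems of eigenvalues in $\mathcal S(\cA)$ give points of $\cE$, and those in $\mathcal S(W_\mu)$ give the classical points.

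\subsection{The construction}

\begin{prop}\label{line}
Let $z\in\cE$ be a classical point of weight $\lambda$, and let $\omega\neq0$ be a dominant weight. There are an integer $b\geq1$ and, for large $j$, classical points $z_j$ of weight $\lambda+bp^j\omega$ such that $z_j\to z$.
\end{prop}
\begin{proof}
The subspaces $W_{\lambda+m\omega}\subset\cA$ increase with $m$. Let $\cA'$ be the closure of their union. For $g\in I$ put $J_g=g\cdot_\omega1\in W_\omega$. Multiplication by $J_g$ preserves $\cA'$.

Modulo the maximal ideal of $\cO_L$, the function $J_g$ is a non-zero constant. So we may choose $b$ with $J_g^b\equiv1\bmod p^2$ for all $g$. Then
\[ J_g^{bs}=\sum_{i\geq0}\binom si(J_g^b-1)^i \]
converges in $\cA\widehat\otimes L\langle s\rangle$, and multiplication by it preserves $\cA'\widehat\otimes L\langle s\rangle$.

The action of $g$ in weight $\lambda+bs\omega$ is $f\mapsto J_g^{bs}(g\cdot_\lambda f)$. For $f\in W_{\lambda+bm\omega}$ this equals $J_g^{b(s-m)}(g\cdot_{\lambda+bm\omega}f)$, which lies in $\cA'\widehat\otimes L\langle s\rangle$. By continuity, $\cA'\widehat\otimes L\langle s\rangle$ is stable under $I$. It is also stable under the diagonal operators.

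The monomials form an orthonormal basis of $\cA$ consisting of weight vectors for the diagonal torus. The weight spaces are finite-dimensional, and $a_0$ acts on them by scalars which tend to $0$. Each $W_\mu$ is graded by weight. Hence $\cA'$ is the orthogonal sum of its weight spaces, and each of these is contained in $W_{\lambda+m\omega}$ for large $m$. It follows that $a_0$ is compact on $\cA'$, and that its norm on $\cA'/W_{\lambda+m\omega}$ tends to $0$ as $m\to\infty$. Since $I$ acts by isometries, the norm of $U_p$ on
\begin{equation}\label{remainder}
\mathcal S(\cA'/W_{\lambda+m\omega}),
\end{equation}
taken in weight $\lambda+m\omega$, also tends to $0$.

Choose a slope bound $\eta$ which is at least the slope of $z$, and a small disc $B$ around $s=0$ over which the forms with coefficients in $\cA$ and in $\cA'$ have slope $\leq\eta$ decompositions. The module $\mathcal S(\cA'\widehat\otimes\cO(B))^{\leq\eta}$ is finite projective over $\cO(B)$, so the Hecke algebra acting on it is finite and torsion-free. Its reduced spectrum $C$ is a curve which is finite flat over $B$. It maps to $\cE$, because our module is a Hecke-stable submodule of the one with coefficients in $\cA$.

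The points of $C$ above $s\in B$ are the systems of eigenvalues of slope $\leq\eta$ in $\mathcal S(\cA')$ in weight $\lambda+bs\omega$. Since $W_\lambda\subset\cA'$, the point $z$ lies on $C$ above $s=0$. A finite flat map is open, so there are points $z_j\in C$ above $s=p^j$ which converge to $z$. For large $j$ the space~\eqref{remainder} with $m=bp^j$ has no part of slope $\leq\eta$. Then $z_j$ occurs in $\mathcal S(W_{\lambda+bp^j\omega})$, and so it is classical.
\end{proof}

\end{document}
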